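# Gaussian extremality of the no-cloning bound and of secure quantum teleportation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The no-cloning bound (NCB) is the fidelity a receiver must exceed to be sure that no equally good copy of the signal exists elsewhere. For alphabets formed by displacing a bosonic seed state, numerical work has suggested that quantum non-Gaussianity (QNG) lowers the NCB and yet makes it harder to beat. Here we treat all seeds analytically. We prove (i) that no seed can be cloned better than a coherent state, for any number of modes and clones, and (ii) that among pure seeds the coherent states, and only they, need the least two-mode squeezing for secure teleportation. For one mode, the drop of the NCB below its Gaussian value equals the Gaussian infidelity of the seed up to universal constant factors, and the NCB of the Fock state $|n\rangle$ is $\frac12+e^{-n+o(n)}$. For two or more modes, the NCB is exactly $\frac12$ for every pure seed.

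## I. Introduction

The no-cloning theorem [1] becomes a security test once it is made quantitative. If a channel delivers a fidelity above that of the best symmetric $1\to2$ cloner, an eavesdropper must hold a worse copy than the receiver. This no-cloning bound (NCB) is the usual benchmark for secure continuous-variable teleportation [2,3]. For single-mode coherent states, Gaussian cloners reach $2/3$ [4], while the true optimum is non-Gaussian and was found numerically to be about $0.6826$ [5].

Lee, Park and Nha [6] extended the problem to alphabets obtained by displacing an arbitrary seed. They computed the NCB numerically for Fock states up to $|3\rangle$, superpositions of at most two photons, and cat states. In these examples quantum non-Gaussianity (QNG) lowered the NCB and raised the squeezing needed to beat it. To our knowledge neither trend has been proved. Recent work on cloning Gaussian families concerns the joint state of all clones [7]. Nicola [8] showed that coherent states maximize the concentration of the ambiguity function on centered balls, which makes them optimal under fixed, radially decreasing displacement noise. An optimal cloner adapts its noise to the seed, however, and the corresponding inequality for arbitrary sets is false [8].

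We have two aims. The first is to prove both extremality statements for all seeds. The second is to determine how the NCB depends on QNG and on the number of modes. We use the interference of two copies of the seed on a beam splitter, familiar from measures and tests of non-Gaussianity [8–10]. The main new step is that every moment of the cloning operator is a positive combination of matrix elements of passive interferometers.

## II. Results

For $m$ modes and $z,y\in\mathbb C^m$, write $D(z)=e^{z\cdot a^\dagger-z^*\cdot a}$, $t=|z|^2$, $dz=d^{2m}z/\pi^m$ and $[z,y]=z\cdot y^*-z^*\cdot y$. As in Ref. [6], a seed $|\psi\rangle$ defines the alphabet $\{D(\alpha)|\psi\rangle\}$, with $\alpha$ uniform on a ball whose radius tends to infinity. Seeds are pure unless stated otherwise. For mixed seeds, fidelity means the overlap $\mathrm{Tr}[\rho_{\rm in}\rho_{\rm out}]$.

Let $\sigma$ be the state in the difference port when two copies of the seed meet on a 50:50 beam splitter. Then

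$$f(z)\equiv|\langle\psi|D(z)|\psi\rangle|^2=\mathrm{Tr}[\sigma D(\sqrt2z)].\tag{1}$$

The Fourier transform $(\mathcal F\varphi)(z)=\int e^{[z,y]}\varphi(y)\,dy$ is unitary, with $\mathcal F^2=1$ and $\mathcal Fe^{-st}=s^{-m}e^{-t/s}$. With $\Pi$ the photon-number parity, the identity $\int D(z)\,dz=2^m\Pi$ gives

$$(\mathcal Ff)(y)=\mathrm{Tr}[\sigma D(\sqrt2y)\Pi].\tag{2}$$

For a pure seed, exchange symmetry makes the total photon number of $\sigma$ even. Hence $\mathcal Ff=f$ and $\int f=1$.

**Covariant cloning machine**— Label $M\ge2$ clones by $i=1,\dots,M$ and add a reference system $0$. Define

$$W_i(z)=D_0(z^*)D_i(z),\qquad \Lambda_i(\sigma)=\int f(z)W_i(z)\,dz.\tag{3}$$

For weights $w_i\ge0$, the optimum of the weighted single-clone fidelity $\sum_iw_iF^{(i)}$ is $\|\sum_iw_i\Lambda_i\|$, and covariant cloners approach it [5,6] (see also Methods). By the Stone–von Neumann theorem, this norm depends only on the commutation relations of the $W_i$.

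For fixed $i$ the $W_i(z)$ commute, and $\Lambda_i$ is the function (2) of their generators. Thus $\|\Lambda_i(\sigma)\|\le\|\sigma\|_1$, and $\Lambda_i(\sigma)$ is defined and self-adjoint for every state $\sigma$, whether or not it comes from a seed.

For $M=2$, represent $W_1(z)$ on $L^2(\mathbb C^m)$ as multiplication by $e^{[z,\cdot]}$, and $W_2(z)$ as $\mathcal FW_1(z)\mathcal F$. If $\sigma$ has even photon number, the NCB is

$$F^{\rm nc}=\tfrac12\|A+B\|,\qquad A\varphi=f\varphi,\qquad B\varphi=\mathcal FA\mathcal F\varphi=f*\varphi.\tag{4}$$

A cloner with normalized resource wavefunction $\varphi$ has fidelities $\langle\varphi,A\varphi\rangle$ and $\langle\varphi,B\varphi\rangle$. The NCB is invariant under Gaussian unitaries acting on the seed [6].

**Gaussian extremality**— Our first result holds with no restriction on energy.

**Theorem 1.** *For all $m\ge1$, $M\ge2$, weights $w_i\ge0$ and states $\sigma$,*

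$$\Big\|\sum_iw_i\Lambda_i(\sigma)\Big\|\le\Big\|\sum_iw_i\Lambda_i(|0\rangle\langle0|)\Big\|.$$

*Hence no seed, pure or mixed, has a larger optimal weighted cloning fidelity than a coherent state.*

**Ultimate no-cloning bound**— Start from the pair $(1,1)$, and give each pair $(a,b)$ the children $(a+b,b)$ and $(a,a+b)$. Let $Z_j$ be the sum of $1/(a+b)$ over generation $j$, so that $Z_0,\dots,Z_3=\frac12,\frac23,\frac9{10},\frac{171}{140}$.

**Theorem 2.** *(a) For $m=1$, the NCB of Gaussian seeds is*

$$\kappa=\lim_{j\to\infty}\frac{Z_{j+1}}{2Z_j}.$$

*The ratios increase with $j$, so $\kappa\ge\frac{19}{28}>\frac23$.*

*(b) For $m\ge2$, every cloner and every seed obey $F^{(1)}+F^{(2)}\le1$. The NCB of every pure seed is exactly $\frac12$.*

In case (b), an optimal cloner simply hands the input to one of the two parties at random.

On radial functions, the vacuum operator $A+B$ is the transfer operator of the Farey spin chain at inverse temperature $m$, whose phase transition at $2$ is known [11,12]. Theorem 2 identifies the constant $\kappa\simeq0.6826$ of Ref. [5] with half the growth rate of that chain's partition function. Theorem 1 carries the transition over to all seeds.

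**No-cloning bound and QNG**— Let $m=1$. We use two measures of closeness to the Gaussian states. One is the Gaussian fidelity $F_G=\sup_\phi|\langle\phi|\psi\rangle|^2$, with $\phi$ pure and Gaussian. The other is the largest eigenvalue $p$ of $\sigma$, which equals $1$ exactly for Gaussian seeds [9,13].

**Theorem 3.** *Every pure single-mode seed satisfies*

$$F^{\rm nc}\le\min\Big\{p\kappa+\tfrac23(1-p),\ \tfrac12+\tfrac{p}{\sqrt3}\Big\}.\tag{5}$$

*Moreover, there is a universal constant $c>0$ such that*

$$c\,(1-F_G)\le\kappa-F^{\rm nc}\le2\kappa\,(1-F_G).\tag{6}$$

Every non-Gaussian seed therefore has a strictly smaller NCB, and the gap is of the order of its Gaussian infidelity.

Next let $\nu\ge1$ be the symplectic eigenvalue of the seed's covariance matrix, so that $\nu=2n+1$ for $|n\rangle$.

**Theorem 4.** *Every pure single-mode seed of finite energy satisfies*

$$F^{\rm nc}\ge\tfrac12+\tfrac12e^{-2-\nu/2}.$$

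*The exponent is sharp: for Fock states, $\lim_{n\to\infty}\frac1n\ln\big(F_n^{\rm nc}-\frac12\big)=-1$.*

The proof also gives $F_3^{\rm nc}\ge0.5035$. This exceeds the value $0.5033$ obtained in Ref. [6] with a truncated Fock basis. Truncation underestimates the NCB, which is the unsafe direction for a security benchmark.

**Secure teleportation and QNG**— Unit-gain teleportation with one two-mode squeezed vacuum of squeezing $r$ per mode has fidelity [3,6]

$$F_{\rm tele}(r)=\int f(z)\exp(-e^{-2r}t)\,dz.$$

Let $r_c$ be the infimum of the $r\ge0$ with $F_{\rm tele}(r)>F^{\rm nc}$. Changing the seed moves both sides of this inequality, so Theorem 1 alone says nothing about $r_c$.

**Theorem 5.** *Every pure seed satisfies*

$$e^{2r_c}\ge\frac{\kappa}{1-\kappa}\quad(m=1),\qquad e^{2r_c}\ge\frac1{2^{1/m}-1}\quad(m\ge2),$$

*with equality if and only if it is a coherent state. For $m=1$, also $e^{2r_c}\ge2/p-1$.*

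The choice of QNG measure matters. Reference [6] used the relative entropy of non-Gaussianity $\delta$, which for pure single-mode states increases without bound with $\nu$. Consider

$$\sqrt{1-N^{-1/2}}\,|0\rangle+N^{-1/4}|N\rangle,\qquad N\ge3.$$

Here $\nu=1+2\sqrt N$, so $\delta\to\infty$. Yet $f\to e^{-t}$ uniformly, so $F^{\rm nc}$ and $r_c$ tend to their coherent-state values. The trends in $\delta$ seen in Ref. [6] therefore do not extend to all states.

## III. Discussion

Gaussian seeds are the easiest to clone, and coherent states are still the cheapest to teleport securely. For one mode, the NCB is itself a faithful measure of non-Gaussianity, equivalent to the Gaussian infidelity. For blocks of two or more modes, the benchmark is $\frac12$ whatever the pure seed, so it requires no optimization.

Several questions remain open. Theorem 5 concerns pure seeds and squeezed-vacuum resources, and we have not proved the analogue for non-Gaussian resources of fixed energy that is suggested in Ref. [6]. We have not treated priors of finite width or the dependence on Wigner negativity. Finally, the constant $c$ in Eq. (6) is not explicit, unlike those in Eq. (5).

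## IV. Methods

**Bound on an arbitrary cloner**— We check that $\|H\|$, with $H=\sum_iw_i\Lambda_i$, bounds every channel $T$ for any $m$ and any seed. Let $J$ be the Choi operator, so that $\mathrm{Tr}[T(X)Y]=\mathrm{Tr}[J(X^{\mathsf T}\otimes Y)]$ and the partial trace of $J$ over the clones is the identity. Expanding the displaced seed $\rho_\alpha$ in displacement operators gives $\Lambda_i=\int\rho_\alpha^{\mathsf T}\otimes\rho_\alpha^{(i)}\,d\alpha$.

Let $Q$ project onto total photon number at most $(R+\sqrt R)^2$. As $R\to\infty$, its rank is asymptotic to the volume $V=R^{2m}/m!$ of the ball $|\alpha|\le R$. Also $\|Q\rho_\alpha Q-\rho_\alpha\|_1\to0$ uniformly on the ball, by Chebyshev's inequality for seeds of bounded photon number and by approximation in general. The average weighted fidelity is thus at most $\mathrm{Tr}[QJQH]/V+o(1)\le\|H\|+o(1)$.

**Proof of Theorem 1**— We need a Gaussian integral related to the Cayley parametrization of Gaussian unitaries [14].

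**Lemma.** *Let $L$ be a real injective $d\times k$ matrix, $K$ a real antisymmetric $k\times k$ matrix, and $S=(L^{\mathsf T}L+K)/2$. For $z=(z_1,\dots,z_k)$ with $z_a\in\mathbb C^m$, set*

$$G=\int e^{-z^\dagger Kz/2}\bigotimes_{l=1}^dD\big((Lz)_l\big)\,dz_1\cdots dz_k .$$

*Then $\det S>0$, and $G=(\det S)^{-m}U$ as a form on the span of the coherent states, where $U$ is a unitary that fixes the vacuum.*

*Proof.* The matrix $S$ is real and $S+S^{\mathsf T}=L^{\mathsf T}L>0$, so $\det S>0$. For the unnormalized coherent states $|\beta)=e^{\beta\cdot a^\dagger}|0\rangle$,

$$(\beta|D(y)|\gamma)=\exp\big(-\tfrac12|y|^2+\beta^\dagger y-y^\dagger\gamma+\beta^\dagger\gamma\big).$$

Gaussian integration then gives

$$(\beta|G|\gamma)=(\det S)^{-m}e^{\beta^\dagger O\gamma},\qquad O=1-LS^{-1}L^{\mathsf T}.$$

The matrix $O$ is orthogonal, because

$$O^{\mathsf T}O=1-LS^{-\mathsf T}\big(S+S^{\mathsf T}-L^{\mathsf T}L\big)S^{-1}L^{\mathsf T}=1.$$

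Take for $U$ the passive interferometer $|\gamma)\mapsto|O\gamma)$. ∎

Since $\|H(\sigma)\|$ is convex and trace-norm continuous, we may assume $\sigma=|e\rangle\langle e|$ with $e$ a finite superposition of coherent states. Let $\Phi=\phi_0\otimes\dots\otimes\phi_M$ be a product of coherent states, and fix indices $i_1,\dots,i_k$. The Weyl relations give

$$W_{i_1}(z_1)\cdots W_{i_k}(z_k)=e^{-z^\dagger Kz/2}\,D_0\Big(\sum_az_a^*\Big)\prod_iD_i\Big(\sum_{a:\,i_a=i}z_a\Big).$$

Here $K_{ab}=-K_{ba}=-1$ if $a<b$ and $i_a\ne i_b$, and the other entries vanish. Also $\langle\phi_0|D(y^*)|\phi_0\rangle=\langle\bar\phi_0|D(-y)|\bar\phi_0\rangle$, where the bar denotes conjugation in the Fock basis. Therefore

$$\langle\Phi|\Lambda_{i_1}\cdots\Lambda_{i_k}|\Phi\rangle=\langle\Xi|G|\Xi\rangle,\qquad\Xi=e^{\otimes k}\otimes\bar\phi_0\otimes\phi_1\otimes\dots\otimes\phi_M.$$

The components of $Lz$ are the $\sqrt2z_a$, then $-\sum_az_a$, then the sums $\sum_{a:\,i_a=i}z_a$. So $L$ is real and injective, and neither $L$ nor $K$ depends on $e$ or $\Phi$.

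By the Lemma, this matrix element has modulus at most $(\det S)^{-m}$, which is its value when $e$ and $\Phi$ are vacua. Write $H_0=H(|0\rangle\langle0|)$. Summing over the indices with their nonnegative weights gives

$$|\langle\Phi|H(\sigma)^k|\Phi\rangle|\le\langle0|H_0^k|0\rangle\le\|H_0\|^k\quad\text{for all }k.$$

The spectral projection of $H(\sigma)$ outside $[-\|H_0\|,\|H_0\|]$ thus annihilates every $\Phi$. These vectors span a dense subspace, so the projection vanishes. ∎

**Proof of Theorem 2**— For the vacuum seed $f=e^{-t}$, and

$$Ae^{-st}=e^{-(s+1)t},\qquad Be^{-st}=(1+s)^{-m}e^{-st/(1+s)}.\tag{7}$$

(a) For $m=1$, induction gives

$$(A+B)^je^{-t}=\sum_{(a,b)\text{ in generation }j}b^{-1}e^{-at/b}.\tag{8}$$

Hence $Z_j=\langle e^{-t},(A+B)^je^{-t}\rangle$. These are moments of a positive operator, so $Z_{j+1}/Z_j$ increases to the top $\lambda_*$ of the spectral support of $e^{-t}$.

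The operator $A+B$ also preserves pointwise positivity. Every bounded, compactly supported $\varphi$ is dominated by a multiple of $e^{-t}$, so its moments are $O(\lambda_*^j)$. Such $\varphi$ are dense, and therefore $\|A+B\|=\lambda_*$.

(b) For $m=2$, integrate Eq. (7) over $s>0$. The function $\eta=1/t$ satisfies $A\eta=e^{-t}/t$ and $B\eta=(1-e^{-t})/t$. Since $B$ has a positive symmetric kernel, the Schur test gives

$$\langle\varphi,(A+B)\varphi\rangle\le\int|\varphi|^2\,\frac{A\eta+B\eta}{\eta}=\|\varphi\|^2.$$

For $m>2$, the operators $A$ and $B$ are bounded above by their two-mode versions tensored with the identity. Thus $\|A+B\|\le1$ for the vacuum, and Theorem 1 extends the bound to every seed. Handing the input to a random party attains $\frac12$ for pure seeds. ∎

**Proof of Theorem 5**— Let $q_k$ be the distribution of the total photon number in $\sigma$. Only even $k$ occur. Moreover, $q_0=1$ means $f=e^{-t}$. This holds exactly when every quadrature has the vacuum variance, that is, for coherent seeds.

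For one mode, $\langle k|D(\sqrt2z)|k\rangle=e^{-t}L_k(2t)$, and the Laguerre polynomials satisfy

$$\int_0^\infty e^{-t}L_k(2t)e^{-st}\,dt=\frac{(s-1)^k}{(s+1)^{k+1}}.\tag{9}$$

Off-diagonal terms vanish under phase averaging. With $u=1/(1+e^{-2r})\in[\frac12,1)$, we obtain

$$F_{\rm tele}=u^m\sum_{k\text{ even}}q_k(2u-1)^k.\tag{10}$$

This is continuous and increasing in $u$. It is at most $u^m$, with equality only for coherent seeds. For $m\ge2$ the claim now follows from Theorem 2(b).

Let $m=1$ and $h_k(u)=u(2u-1)^k$. We will show that

$$F^{\rm nc}\ge\sum_kq_kh_k(\kappa),\quad\text{strictly if }q_0<1.\tag{11}$$

The right side is $F_{\rm tele}$ at $u=\kappa$, so Eq. (11) gives the first bound and its equality case.

The idea is to apply the best coherent-state cloners to the given seed. Let $\varphi_j$ be the function (8), normalized. It satisfies $\mathcal F\varphi_j=\varphi_j$, because $\mathcal F$ fixes $e^{-t}$ and commutes with the vacuum operator $A+B$. Both clones therefore have fidelity $\int f\varphi_j^2$.

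By Eq. (8), $\varphi_j^2$ is a probability mixture of the densities $se^{-st}$. Let $u_j$ be the random variable $s/(1+s)$ in this mixture. Equation (9) gives

$$F^{\rm nc}\ge\int f\varphi_j^2=\sum_kq_k\,\mathbb E\,h_k(u_j).\tag{12}$$

Evaluating the integral for the vacuum seed shows that $\mathbb E\,u_j=Z_{2j+1}/(2Z_{2j})\to\kappa$.

For even $k\ge2$, let $\ell_k$ be the tangent to $h_k$ at $\kappa$. On $[\frac12,1]$, the function $h_k$ is strictly convex. On $[0,\frac12]$, we have $\ell_k\le\ell_k(\frac12)<0\le h_k$. Hence the continuous function $h_k-\ell_k$ is positive on $[0,1]$ except at $\kappa$. Since $\mathbb E\,\ell_k(u_j)\to h_k(\kappa)$,

$$\liminf_j\mathbb E\,h_k(u_j)\ge h_k(\kappa).$$

Equality would force $u_j\to\kappa$ in probability along a subsequence. Then $\varphi_j^2\to s_*e^{-s_*t}$ in $L^1$, with $s_*=\kappa/(1-\kappa)$, and so $\varphi_j\to\sqrt{s_*}\,e^{-s_*t/2}$ in $L^2$. This limit must be invariant under $\mathcal F$, which requires $s_*=2$ and $\kappa=\frac23$. That contradicts Theorem 2(a). The inequality is therefore strict for every even $k\ge2$, and Fatou's lemma applied to Eq. (12) proves Eq. (11).

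Finally, $q_k\le p$ in Eq. (10) gives $F_{\rm tele}\le p(1+e^{2r})/4$. Since $F^{\rm nc}\ge\frac12$, this yields $e^{2r_c}\ge2/p-1$. ∎

## Supplemental Information

Throughout, $m=1$. Thus $\int f^2=\frac12\mathrm{Tr}\,\sigma^2$, and $dz=dt$ on radial functions.

### S1. A variational criterion

We use a form of the Birman–Schwinger principle, known from weak binding in two dimensions [15]. Let $A$ be multiplication by any function $0\le f\le1$, and let $B=\mathcal FA\mathcal F$.

We have $A+B=XX^\dagger$ with $X=(A^{1/2},\mathcal FA^{1/2})$. The operator $X^\dagger X$ is unitarily equivalent to the direct sum of the two operators $A^{1/2}(1\pm\mathcal F)A^{1/2}$. Hence

$$\|A+B\|=\sup_v\frac{\|v\|^2+|\langle v,\mathcal Fv\rangle|}{\int|v|^2/f},\tag{S1}$$

where $v$ ranges over nonzero functions with finite denominator. For $\lambda>1$, define

$$g=\frac f{\lambda-f},\qquad\theta(\lambda)=\sup_v\frac{|\langle v,\mathcal Fv\rangle|}{\int|v|^2/g}.$$

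Since $1/g=\lambda/f-1$ and $f\le1$, Eq. (S1) has two consequences.

- If $\theta=\theta(\lambda)<1$, then $\|A+B\|\le\theta\lambda+1-\theta<\lambda$.
- If some $v\neq0$ has $\langle v,\mathcal Fv\rangle\ge\int|v|^2/g$, then $\|A+B\|\ge\lambda$.

For $k\ge2$ and $k'=k/(k-1)$, Beckner's inequality [16] states that $\|\mathcal Fv\|_k\le C_k\|v\|_{k'}$, where $C_k^k=(k')^{k-1}/k\le e/k$. Combining it with Hölder's inequality gives

$$|\langle v,\mathcal Fv\rangle|\le C_4\|v\|_{4/3}^2\le C_4\|g\|_2\int\frac{|v|^2}g,\qquad C_4^2=\frac4{3\sqrt3}.\tag{S2}$$

### S2. Proof of Eq. (5)

Let $\sigma$ be any state with even photon number and largest eigenvalue $p$, and let $\mathcal N(\sigma)=\frac12\|A+B\|$. The function $f=\mathrm{Tr}[\sigma D(\sqrt2\,\cdot)]$ is real but may change sign. Since $-|A|\le A\le|A|$, replacing $f$ by $|f|$ in $A$ and $\mathcal FA\mathcal F$ cannot decrease the norm. We apply Sec. S1 to $|f|$.

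For even $k$, the Klein–Russo inequality [17] reads

$$\|\mathrm{Tr}[\sigma D(\cdot)]\|_k\le C_k\|\sigma\|_{k'},$$

with a Schatten norm on the right. It is dual to the bound $\|\int vD\|_k\le\|\mathcal F|v|\|_k\le C_k\|v\|_{k'}$, obtained by dropping the phases in the twisted convolution.

We have $\|\sigma\|_{k'}^k\le(p^{k'-1})^{k-1}=p$. Hence $\int|f|^k\le ep/(2k)$ for even $k$. For odd $k\ge3$, the Cauchy–Schwarz inequality gives $\int|f|^k\le ep/(2\sqrt{k^2-1})$. In both cases $\int|f|^k\le3p/(2k)$.

Insert $g^2=\sum_{k\ge2}(k-1)\lambda^{-k}|f|^k$ into Eq. (S2). This gives

$$\theta(\lambda)^2\le\frac{2p}{\sqrt3}\left[\frac1{\lambda-1}+\ln\Big(1-\frac1\lambda\Big)\right].$$

At $\lambda=1+2p/\sqrt3$ the right side is below $1$, so $\mathcal N(\sigma)\le\frac12+p/\sqrt3$.

If $p\le\frac12$, take $\lambda=\frac43$. The right side is at most $(3-\ln4)/\sqrt3<1$, so $\mathcal N(\sigma)\le\frac23$, which implies the first bound in Eq. (5).

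If $\frac12<p<1$, let $e$ be the top eigenvector and write

$$\sigma=(2p-1)|e\rangle\langle e|+2(1-p)\sigma'.$$

Here $\sigma'$ is a state with even photon number and largest eigenvalue $\frac12$. Convexity and Theorem 1 give

$$\mathcal N(\sigma)\le(2p-1)\kappa+\tfrac43(1-p)\le p\kappa+\tfrac23(1-p).$$

The case $p=1$ is Theorem 1. ∎

### S3. Proof of Eq. (6)

For the upper bound, use a Gaussian unitary to map a Gaussian state $\phi$ to the vacuum. The transformed seed has $q_0\ge|\langle\phi|\psi\rangle|^4$, since vacuum in both inputs gives vacuum in the difference port. Equation (11) then yields $F^{\rm nc}\ge\kappa F_G^2\ge\kappa-2\kappa(1-F_G)$.

For the lower bound, Eq. (5) gives $\kappa-F^{\rm nc}\ge(\kappa-\frac23)(1-p)$. It remains to bound $1-F_G$ by a multiple of $1-p$. We use two known results.

(i) Let $P$ project onto the two-mode vectors invariant under all real beam-splitter rotations. The robustness theorem of Briët *et al.* for their four-copy test [10, Theorem 6.7] gives $1-F_G\le C\,(1-\mathrm{Tr}[P\,\sigma\otimes\sigma])$ with a universal $C$.

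(ii) Suppose a finite symmetric subset of a compact connected simple Lie group generates a dense subgroup and has algebraic entries in the adjoint representation. Then it has a spectral gap [18]. By the Peter–Weyl theorem, in any unitary representation the distance from a vector to the invariant subspace is at most a fixed constant times the largest distance it is moved by an element of the subset.

Let $O(6)$ act by passive interferometers on $\Psi=\psi^{\otimes6}$. Let $\mathcal R$ consist of the transpositions and of the reflections along all permutations of $(1,1,-1,-1,0,0)/2$.

Transpositions fix $\Psi$. Each of the other reflections swaps the difference ports of two pairs of copies, so its expectation in $\Psi$ is $\mathrm{Tr}\,\sigma^2\ge p^2$. Products of two elements of $\mathcal R$ therefore move $\Psi$ by at most $4\sqrt{1-p}$. These products are rational matrices in the group $SO(5)$ that fixes $(1,\dots,1)$.

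They generate a dense subgroup. Indeed, $(1,1,-1,-1,0,0)/2$ and $(1,-1,-1,0,1,0)/2$ have inner product $\frac14$. The product of their reflections rotates by an angle $\vartheta$ with $2\cos\vartheta=-\frac74$. This is not an algebraic integer, so the rotation has infinite order and the closure of the subgroup has a nonzero Lie algebra. That algebra is invariant under the permutation group $S_6$, which acts irreducibly on $\mathfrak{so}(5)=\Lambda^2\mathbb R^5$. It is therefore all of $\mathfrak{so}(5)$.

By (ii), $\Psi$ is within $C'\sqrt{1-p}$ of an $SO(5)$-invariant vector. The rotations mixing two difference ports lie in this $SO(5)$, so $1-\mathrm{Tr}[P\,\sigma\otimes\sigma]\le C'^2(1-p)$. Statement (i) completes the proof. ∎

### S4. Proof of Theorem 4

**Finite-energy inputs**: Apply a Gaussian unitary to make the covariance matrix $\nu$ times that of the vacuum. Write $D(z)=e^{iY}$, so that $\mathrm{Var}\,Y=\nu t$. If $Y'$ is an independent copy of the measurement outcome $Y$, then

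$$f=\mathbb E\cos(Y-Y')\ge1-y,\qquad y\equiv\nu t.$$

Put $\lambda=1+\varepsilon$. Define $v_0=(1-y)/(\varepsilon+y)$ for $y\le1$ and $v_0=0$ otherwise. Then $v_0\le g$, and

$$\mu\equiv\int v_0=\frac{(1+\varepsilon)\ln(1+1/\varepsilon)-1}\nu.$$

Take $v=v_0+sf$ with $s\ge0$. Using $\mathcal Ff=f$ and $\int f=1$,

$$\Delta\equiv\langle v,\mathcal Fv\rangle-\int\frac{v^2}g=\langle v_0,\mathcal Fv_0\rangle-\int\frac{v_0^2}g+2s\int v_0(2f-\lambda)-s^2(\lambda-\mathrm{Tr}\,\sigma^2).$$

We bound the first three terms separately.

- The real part of the kernel of $\mathcal F$ is at least $1-2tt'$, and $\int v_0t\le1/(2\nu^2)$. So $\langle v_0,\mathcal Fv_0\rangle\ge\mu^2-1/(2\nu^4)$.
- Since $v_0\le g$, we have $\int v_0^2/g\le\mu$.
- Since $2f-\lambda\ge1-2(\varepsilon+y)$, we have $\int v_0(2f-\lambda)\ge\mu-1/\nu$.

Together these give

$$\Delta\ge\mu^2-\mu-\frac1{2\nu^4}+2s\Big(\mu-\frac1\nu\Big)-s^2(\lambda-\mathrm{Tr}\,\sigma^2).\tag{S3}$$

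Choose $s=\frac12$ and $\varepsilon=e^{-2-\nu/2}$. Then $\mu\ge\frac12+\frac1\nu$, and $\Delta\ge\frac1{2\nu^2}-\frac\varepsilon4$. This is positive because $\nu^2\varepsilon\le16e^{-4}$. By Sec. S1, $2F^{\rm nc}\ge1+\varepsilon$, which is the stated bound.

**Fock-state inputs**: For the seed $|n\rangle$, the difference port is in the state [19]

$$\sigma=\sum_{k=0}^nc_kc_{n-k}|2k\rangle\langle2k|,\qquad c_k=4^{-k}\binom{2k}k.$$

For $n=3$ we have $\nu=7$ and $\mathrm{Tr}\,\sigma^2=17/64$. Taking $\varepsilon=0.007$ gives $\mu>0.571$, and Eq. (S3) with $s=0.58$ gives $\Delta>0.002$. Hence $F_3^{\rm nc}\ge0.5035$.

It remains to bound $F_n^{\rm nc}$ from above as $n\to\infty$. Note that $p\le c_{\lceil n/2\rceil}\to0$. Now let $\lambda=1+\varepsilon=2F_n^{\rm nc}>1$, so that $\theta(\lambda)\ge1$ by Sec. S1. Write

$$g=g_1+g_2,\qquad g_1=\frac{f^2}{\lambda(\lambda-f)},\qquad g_2=\frac f\lambda,\qquad I=\int g_1.$$

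Split any $v$ into $v_i=vg_i/g$, and put $x_i^2=\int|v_i|^2/g_i$. Then $x_1^2+x_2^2=\int|v|^2/g$.

The Cauchy–Schwarz inequality gives $\|v_1\|_1\le\sqrt I\,x_1$ and $\|v_2\|_1\le x_2$. Equation (S2), with $g_2$ in place of $g$, gives $|\langle v_2,\mathcal Fv_2\rangle|\le\sqrt p\,x_2^2$. The kernel of $\mathcal F$ has modulus one, so

$$1\le\theta(\lambda)\le\left\|\begin{pmatrix}I&\sqrt I\\\sqrt I&\sqrt p\end{pmatrix}\right\|.$$

At $p=0$ this norm increases with $I$ and equals $1$ at $I=\frac12$. Hence $I\ge\frac12-o(1)$.

We now bound $I$ from above. In a Fock state $\mathbb EY=0$ and $\mathbb EY^4=(6n^2+6n+3)t^2\le3y^2$. Thus $\mathbb E(Y-Y')^4\le12y^2$, and $f\le1-y+y^2/2$. For $y\le1$, it follows that $g_1\le1/(\varepsilon+y)+1$.

For $y\ge1$, consider $\omega(z)=\arccos\sqrt{f(z)}$. This is the Fubini–Study distance between $|n\rangle$ and $D(z)|n\rangle$, so it is subadditive, and it depends only on $|z|$. A point $z_0$ with $y=1$ has $f(z_0)\le\frac12$ and is a sum of two points of modulus $|z|$. Hence $2\omega(z)\ge\pi/4$, and $g_1\le f^2/\sin^2(\pi/8)$.

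Integrating over the two regions, with $\int f^2\le p/2$, we obtain

$$\frac12-o(1)\le I\le\frac{\ln(1+1/\varepsilon)+1}{2n+1}+\frac p{2\sin^2(\pi/8)}.$$

Therefore $\ln(1/\varepsilon)\ge n-o(n)$. The finite-energy bound gives $\ln(1/\varepsilon)\le n+\frac52$, which completes the proof. ∎
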